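\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ON}{\operatorname{ON}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\val}{\operatorname{val}}
\title{Weights and Arrival Order in Matroid Intersection\\ Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities for $q$ partition matroids. Fotakis, Platanos and Tolias proved an $\Omega(q/\log q)$ lower bound on the competitive ratio. They left open whether it is tight and whether i.i.d.\ Bernoulli values attain it. We show that these questions are closely linked. If $U(q)$ is the optimal ratio for i.i.d.\ Bernoulli values, the ratio for arbitrary independent values is $O(q/\log q+U(2q)\log\log q)$. Their bound is therefore tight unless Bernoulli instances come within a factor $\log\log q$ of it. In the other direction, if $2^s$ disjoint cliques of size $s$ have product dimension $O(s)$, then the ratio is $\Omega(q\log\log q/\log q)$ and their bound is not tight.

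For random arrival order we prove an unconditional guarantee of $O(q\log\log\log q/\log q)$. It holds for arbitrary distributions and for any number of elements. Previous guarantees in this model were linear in $q$.
\end{abstract}

\section{Introduction}

In a prophet inequality, elements with independent values arrive one at a time. An algorithm that knows the distributions selects a feasible set irrevocably, and its reward is compared with the expected offline optimum. We consider feasibility constraints given by $q$ unit-capacity partition matroids. Equivalently, the elements are single-minded buyers, each requesting at most one item from each of $q$ pools.

Write $W(q)$ for the optimal competitive ratio when an adversary fixes the order, and $U(q)$ for the same ratio restricted to i.i.d.\ Bernoulli values. Kleinberg and Weinberg~\cite{KW} proved $W(q)=O(q)$, and Correa et al.~\cite{CCFPW} proved $W(q)\le q+1$. Improving on~\cite{KW,SVW}, Fotakis, Platanos and Tolias~\cite{FPT} recently showed that
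\[
 W(q)=\Omega(q/\log q),\qquad U(q)\ge q\,e^{-O(\sqrt{\log q})}.
\]
Their first construction uses many value scales. They ask how the remaining logarithmic gap closes, and whether $U(q)=\Omega(q/\log q)$.

Our first result separates the cost of having many scales from the difficulty of a single scale.

\begin{theorem}\label{thm:reduction}
$\displaystyle W(q)=O\Bigl(\frac q{\log q}+U(2q)\log\log q\Bigr)$.
\end{theorem}

In particular, $W(q)=\Theta(q/\log q)$ whenever $U(q)=O(q/(\log q\log\log q))$. This holds, for example, if the Bernoulli ratio really is $q\,e^{-\Theta(\sqrt{\log q})}$. Conversely, any superconstant improvement of the first lower bound above would raise the second beyond $q/(\log q\log\log q)$.

\paragraph{Product dimension.}
The Bernoulli lower bounds of~\cite{KW,SVW,FPT} all come from upper bounds on the product dimension $Q(s,N)$ of $N$ disjoint cliques of size $s$. Put
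\[
 F(q)=\max_{2\le s\le q}Q(s,2^s)/s .
\]
We have $F(q)\ge1$ by~\cite{AA}, and $F(q)\le e^{O(\sqrt{\log q})}$ by~\cite[Theorem 4]{FPT}. To our knowledge it is open whether $F$ is bounded. If it is, the lower bound $q/\log q$ can be improved.

\begin{theorem}\label{thm:lower}
$\displaystyle W(q)=\Omega\Bigl(\frac{q\log\log q}{F(q)\log q}\Bigr)$.
\end{theorem}

Thus an $O(q/\log q)$-competitive algorithm would prove $F(q)=\Omega(\log\log q)$, a superlinear lower bound for the problem of Alon and Alweiss~\cite{AA}.

\paragraph{Random order.}
Let $W_{\rm rand}(q)$ be the optimal ratio when the order is uniformly random and is revealed online. The Bernoulli bound of~\cite{FPT} holds in every order, so $W_{\rm rand}(q)\ge q\,e^{-O(\sqrt{\log q})}$. We show that the ratio is sublinear.

\begin{theorem}\label{thm:random}
$\displaystyle W_{\rm rand}(q)=O\Bigl(\frac{q\log\log\log q}{\log q}\Bigr)$.
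\end{theorem}

If $F$ is bounded, Theorems~\ref{thm:lower} and~\ref{thm:random} separate the two arrival models by an unbounded factor. We do not determine the order of $W(q)$, and our algorithms are not claimed to be efficient.

\subsection{Other related work}

\paragraph{Contention resolution.}
In random order, Adamczyk and W{\l}odarczyk~\cite{AW} obtain ratio $q+1$, and MacRury, Nuti and Vondr\'ak~\cite{MNV} obtain $q/(1-e^{-q})$. These results compete with a fractional relaxation. Affine planes force a linear loss against that benchmark~\cite{MMZ}, so Theorem~\ref{thm:random} has to use the integrality of the prophet's solution.

\paragraph{Downward-closed constraints.}
Rubinstein~\cite{Rub} reduces general values to binary values at a loss logarithmic in the rank. The loss in Theorem~\ref{thm:reduction} is independent of the rank. Rubinstein and Singla~\cite{RS} identify the advantage of deciding on large values first, and Zhang~\cite{Zhang} obtains tight bounds in terms of the number of elements. We use that advantage in Theorem~\ref{thm:random}. The instance in Theorem~\ref{thm:lower} combines their layered encodings with the incompatible groups of~\cite{BIK,KW}.

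\subsection{Technical overview}

An online algorithm can imitate a random feasible set if each element's conditional probability of selection, given earlier selections, is at most its probability of being active. We design suitable sets offline and control these conditional probabilities by mutual information.

For Theorem~\ref{thm:reduction}, we sample a candidate set for each of many well-separated value classes. A light candidate that conflicts with a heavier one is discarded. Other candidates are also discarded at random, which hides the reason for a discard. If each candidate meets $k$ others on average, the discards reveal $O(k)$ bits per heavy candidate. We can afford $k=\Theta(\log q)$ if the algorithm for one class still works when all activation probabilities are divided by $q^{1/5}$. A product of an instance with copies of itself shows that some algorithm does.

For Theorem~\ref{thm:lower}, we place groups of buyers on a binary tree of depth $\Theta(\log\log q)$. A buyer commits to part of the label of every ancestor. The prophet chooses labels from the root down and gains at every level. The online algorithm meets the leaves first, and gains only a constant number of levels' worth of single choices.

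For Theorem~\ref{thm:random}, we prove a dichotomy for each class. Either a sparse sample of the optimum reveals little about the other values, or it contains sets of very high entropy. Samples of the first kind can be imitated one after another, heaviest first. Sets of the second kind can be resampled independently inside disjoint random sets of items, as in color coding~\cite{AYZ}. The number of sets that can be combined is exponential in their entropy per item. This exponential gain leads to the triple logarithm.

\section{Model, preliminaries, and notation}\label{sec:model}

An instance has $q$ disjoint pools of items and finitely many buyers. Buyer $b$ has a known nonempty bundle, with at most one item from each pool, and an independent value $V_b\ge0$ of finite mean. A set of buyers is feasible if their bundles are disjoint. We write $\ON$ for the optimal expected online reward and $\Gap=\E[\OPT]/\ON$. Logarithms are natural unless a base is shown. We assume that $q$ is sufficiently large and put
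\[
 \lambda=q^{1/10},\qquad K=\lambda^2,\qquad k=\tfrac1{20}\log\lambda,\qquad L=\lceil\log_2\log q\rceil .
\]

\paragraph{Classes and options.}
For the upper bounds, round each value down to a power of two. The value $2^j$ has \emph{class} $j$ and lies in \emph{window} $\lfloor j/L\rfloor$. Keep finitely many windows, all of the same parity, and replace all other values by zero. This can be done at a constant-factor loss in $\E[\OPT]$. Values in different windows now differ by a factor of more than $2^L$.

An \emph{option} $a$ is a possible positive outcome for a buyer. It has that buyer's bundle, a weight $w_a=2^j$ and a probability $p_a>0$. The set $R$ of realized options contains at most one option of each buyer, independently across buyers. A \emph{matching} is a set of options with disjoint bundles. Let $M\subseteq R$ be a matching of maximum weight, let $x_a=\Pr[a\in M]$, and let $n_j$ be the sum of $x_a$ over class $j$. Then $\E[\OPT]=\sum_j2^jn_j$. The options meeting any one bundle have total $x$-mass at most $q$.

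Until Section~\ref{sec:random}, options are ordered as their buyers are. We write $C_{<a}$ for the members of $C$ strictly before $a$.

\paragraph{Hazards.}
For a random set $C$ of options of one class and a random variable $G$, define
\[
 h_a(C\mid G)=\Pr[a\in C\mid G,\,C_{<a}].
\]
Call $C$ \emph{smooth} if $h_a(C)\le p_a/K$ always. This condition is linear in the law of $C$, so mixtures of smooth sets are smooth. It also follows from the same bound conditioned on more information. We write $\E[X;\mathcal E]$ for $\E[X\mathbf 1_{\mathcal E}]$.

\begin{lemma}\label{lem:info}
Let $z_a=h_a(C\mid G,Z)$ and $b_a=h_a(C\mid G)$. For $\Lambda>e$,
\[
 \sum_a\E[z_a;\ z_a>\Lambda b_a]\le\frac{I(C;Z\mid G)}{\log\Lambda-1}.
\]
\end{lemma}

\begin{proof}
By the chain rule, $I(C;Z\mid G)$ is the sum of the expected divergences of Bernoulli$(z_a)$ from Bernoulli$(b_a)$. Each divergence is nonnegative and is at least $z_a\log(z_a/b_a)-z_a$.
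\end{proof}

For a random matching $S$, put $y_a=\Pr[a\in S\mid S_{<a}]$ and
\[
 \val(S)=\sum_aw_a\,\E\min\{y_a,\,p_a/\lambda\}.
\]

\begin{lemma}\label{lem:simulate}
In a fixed order, $\ON\ge\val(S)$.
\end{lemma}

\begin{proof}
Generate $S$ one buyer at a time from its conditional laws. It contains at most one option of the current buyer. Couple this choice maximally with the buyer's actual outcome, and accept if they agree on an option. Option $a$ is accepted with conditional probability $\min\{y_a,p_a\}$, and all accepted options lie in $S$.
\end{proof}

\section{The reduction to Bernoulli values}\label{sec:reduction}

\subsection{Combining the windows}

Let $X_\omega$ be independent finite random variables, one for each window $\omega$. Suppose that $X_\omega$ determines a matching $C_\omega$ of options in $\omega$, and that $C=\bigcup_\omega C_\omega$ satisfies
\[
 \Pr[a\in C]\le k'x_a/q\qquad\text{for some }k'\le k.
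\]
Every bundle then meets at most $k'$ options of $C$ in expectation.

Fix $m\ge1$. Give each option $f$ independent bits $\xi_{f,i}$, $i\in\mathbb Z_m$, each equal to zero with probability $1/(2m)$. Set $\zeta_{f,i}=0$ if $f$ meets an option of $C$ that lies in a heavier window and has class congruent to $i$ modulo $m$. Otherwise set $\zeta_{f,i}=\xi_{f,i}$. Define
\[
 S=\{f\in C:\ \zeta_{f,i}=1\text{ for every }i\}.
\]
For a window $\omega$, let $D_\omega$ consist of all $X_{\omega'}$ with $\omega'\ne\omega$, together with the bits $\xi$ of options in $\omega$ and in heavier windows. The \emph{channel} $Z_{\omega,i}$ lists $\zeta_{f,i}$ for all $f\in C$ in lighter windows. Let $C_{\omega,i}$ be the part of $C_\omega$ whose class is congruent to $i$.

\begin{lemma}\label{lem:hide}
The following statements hold.
\begin{enumerate}
\item[(i)] $S$ is a matching. The set $S_{<a}$ is determined by $D_\omega$, the channels of $\omega$, and $(C_\omega)_{<a}$.
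\item[(ii)] If $z_a$ is the conditional probability of $a\in C$ given information that determines $S_{<a}$, then
\[
 \val(S)\ge\tfrac13\E\,w(C)-\sum_aw_a\,\E[z_a;\ z_a>p_a/\lambda].
\]
\item[(iii)] If $G$ consists of $D_\omega$, a function of $X_\omega$, and some channels other than $Z_{\omega,i}$, then
\[
 I(X_\omega;Z_{\omega,i}\mid G)\le k'\log(2m)\,\E|C_{\omega,i}|.
\]
This remains true after conditioning on any event determined by $X_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions.

For (ii), charge each option of $C$ that meets an option of $C$ in a heavier window to that option. By independence, the expected weight charged is at most $k2^{-L}\E\,w(C)\le\E\,w(C)/200$. Every other option of $C$ is kept with probability at least $1/2$. Thus $\E\,w(S)\ge\E\,w(C)/3$. Since $y_a\le\E[z_a\mid S_{<a}]$, convexity gives
\[
 \E(y_a-p_a/\lambda)^+\le\E(z_a-p_a/\lambda)^+\le\E[z_a;\ z_a>p_a/\lambda].
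\]

For (iii), note that the channels are independent given $X_\omega$ and $D_\omega$. Compare the law of $Z_{\omega,i}$ with the law it would have if $C_\omega$ were empty, which depends only on $D_\omega$. The only difference is that the bits of lighter options meeting $C_{\omega,i}$ are forced to zero. Each such bit adds at most $\log(2m)$ to the divergence. Given $X_\omega$, their expected number is at most $k'|C_{\omega,i}|$. The expected divergence from a law determined by $G$ bounds the conditional mutual information.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $\beta\le kL/q$. Suppose that each class $j$ in a set $\mathcal J$ has a smooth random matching $C^j$ with $\Pr[a\in C^j]\le\beta x_a$ and $\E|C^j|\ge\beta n_j/16$. Then some random matching $S$ satisfies
\[
 \val(S)\ge\frac{\beta}{64L}\sum_{j\in\mathcal J}2^jn_j .
\]
\end{lemma}

\begin{proof}
Independently in each window, choose one of its $L$ classes $j$ uniformly. Take $C_\omega=C^j$ if $j\in\mathcal J$, and $C_\omega=\varnothing$ otherwise. Apply Lemma~\ref{lem:hide} with $m=1$ and $k'=k$.

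Condition on the choice of $j$ in $\omega$, and put $z_a=h_a(C^j\mid D_\omega,Z_{\omega,0})$. Since $D_\omega$ is independent of $C^j$, we have $h_a(C^j\mid D_\omega)\le p_a/\lambda^2$. Lemmas~\ref{lem:info} and~\ref{lem:hide}(iii) give
\[
 \sum_a\E[z_a;\ z_a>p_a/\lambda]\le\frac{k\log2}{\log\lambda-1}\E|C^j|\le\frac1{20}\E|C^j|.
\]
Hence $\val(S)\ge\E\,w(C)/4$, and $\E\,w(C)\ge(\beta/16L)\sum_{j\in\mathcal J}2^jn_j$.
\end{proof}

\subsection{Thinning a Bernoulli instance}

For an instance $I$ with values in $\{0,1\}$, let $I/K$ be obtained by dividing every activation probability by $K$. The next lemma compares the algorithm on the thinned instance with the prophet on the original one.

\begin{lemma}\label{lem:thin}
Let $u=60\,U(2q)+K^2$. Every instance $I$ with $q$ pools and values in $\{0,1\}$ satisfies $\ON(I/K)\ge\E[\OPT(I)]/u$.
\end{lemma}

\begin{proof}
First, $U$ also bounds the gap when activation probabilities differ. To see this, replace each buyer by consecutive copies with the same bundle, all active with a common probability tending to zero. With suitable multiplicities, both the online and the offline value converge to those of the original instance.

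Let $p_e$ be the activation probability of buyer $e$ in $I$. Write $n=\E[\OPT(I)]>0$, $t=\ON(I/K)$ and $\gamma=t/n$. We construct an instance with $2q$ pools and gap at least $(e^{-2}-o(1))/(4\gamma+4K^2\gamma^2)$. It follows that either $\gamma\ge K^{-2}$ or $\gamma\ge1/(8e^2U(2q))$, which proves the lemma.

\emph{Prices.} We use the decomposition into revenue and surplus familiar from~\cite{KW}. Consider the optimal online policy for $I/K$. If $e$ is feasible in the current state, let its price $\pi_e\ge0$ be the decrease in expected future reward caused by accepting it. The opportunity to see $e$ adds $(p_e/K)(1-\pi_e)^+$ to the value of the state. Telescoping along the states of any feasible set $A$ gives
\[
 t\ge\sum_{e\in A}\pi_e+\sum_{e\text{ feasible on arrival}}\frac{p_e}K(1-\pi_e)^+ .
\]
Call $e$ \emph{cheap} if it is feasible on arrival and $\pi_e\le1/2$. For every feasible $A$, therefore,
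\begin{equation}\label{eq:cheap}
 |\{e\in A:e\text{ is not cheap}\}|\le2t,\qquad\sum_{e\text{ cheap}}p_e\le2Kt .
\end{equation}

\emph{Construction.} Let $\mu_e$ be the probability that $e$ belongs to a fixed optimal solution of $I$ consisting of active buyers. Take $N$ \emph{front} copies of $I$. For each $e$ with $\mu_e>0$, take $c_e=\lceil\mu_eN/n\rceil$ further \emph{back} copies, and put $m_e=c_en$. All copies have disjoint items. Front copies use the first $q$ pools and back copies use the other $q$. We let $N\to\infty$.

Pair each front copy of $e$ with each buyer $e'$ in each of these $c_e$ back copies. The pair is a new buyer, whose bundle is the union of the two bundles. It is independently active with probability $p_ep_{e'}/m_e$. The pairs arrive in order of $e$, then of the back copy, then of $e'$.

\emph{Online value.} The accepted pairs induce a feasible set in every copy. Declare each component of a pair cheap or not according to the earlier members of this set. This is determined before the pair arrives. By~\eqref{eq:cheap}, at most $2t(N+\sum_ec_e)=(4+o(1))tN$ accepted pairs have a component that is not cheap. For a fixed $e$, the cheap back buyers have total probability at most $2Ktc_e=2K\gamma m_e$. Applying~\eqref{eq:cheap} to the front copies, the expected number of active pairs with two cheap components is at most $2KtN\cdot2K\gamma$. The online value is thus at most $(4\gamma+4K^2\gamma^2+o(1))Nn$.

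\emph{Offline value.} Consider first a correlated model. Each component has one activation bit, as in $I$, and each pair has an independent coin of bias $1/m_e$. A pair is active if its two bits and its coin all equal one.

Take the optimal solution in every copy. With high probability, $(1+o(1))\mu_eN$ front copies select $e$, and the back copies belonging to $e$ select $(1+o(1))\mu_eN$ buyers in total. The coins form a random bipartite graph between these two sets, with edge probability $(1+o(1))/(\mu_eN)$. In expectation it has $(e^{-2}-o(1))\mu_eN$ isolated edges. Over all $e$, the isolated edges form a feasible set of expected size $(e^{-2}-o(1))Nn$.

Now replace the shared bit of one component by independent bits, one for each pair containing it. Condition on all other bits and coins. A feasible set uses at most one of these pairs, and the best of them is enabled with the same probability as before. The expected optimum therefore does not decrease. Repeating this standard coupling for every component produces the independent model.
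\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $\beta=\min\{1/u,\,kL/q\}$, and fix a class $j$ with $n_j>0$. The marginal vectors of smooth random matchings in this class form a polytope. Choose a vector $v\le\beta x$ in it with the largest coordinate sum $|v|$.

Suppose that $|v|<\beta n_j/2$. Then $B=\{a:v_a<\beta x_a\}$ has $x$-mass greater than $n_j/2$. The options in $B$ define a zero-one instance whose expected optimum is at least this mass. An online algorithm for its thinned version, accepting only active buyers, outputs a smooth matching. By Lemma~\ref{lem:thin}, the polytope contains a vector $v'$ supported on $B$ with $|v'|>n_j/(2u)>|v|$. Moving slightly from $v$ towards $v'$ contradicts the choice of $v$.

So every class meets the hypothesis of Lemma~\ref{lem:classes}. Together with Lemma~\ref{lem:simulate}, this gives
\[
 W(q)=O(L/\beta)=O(Lu+q/k)=O\bigl(U(2q)\log\log q+q/\log q\bigr).\qedhere
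\]
\end{proof}

\section{The lower bound}\label{sec:lower}

We use the definition of product dimension in the following form. There are $Q(s,N)$ pools of items and bundles $\varphi(z,i)$, for symbols $z\in[N]$ and indices $i\in[s]$, each with one item per pool. Two bundles $\varphi(z,i)$ and $\varphi(z',i')$ are disjoint exactly when $z=z'$ and $i\ne i'$. We call a copy of this system a \emph{register}. Buyers with distinct indices can share a register precisely when they agree on its symbol.

Let $J=2^\ell$ be the least power of two with $J^2\ge2\log_2q$, and put
\[
 r=\Bigl\lfloor\frac q{8F(q)J^2}\Bigr\rfloor,\qquad s=2rJ,\qquad p=2^{-J^2}.
\]
The upper bound on $F$ gives $r\ge1$, and $s\le q$. Our registers have $s$ indices, and their symbols are the elements of the field $\mathbb F$ of order $2^s$.

\subsection{Construction}

\emph{The code.} Index $J$ positions by $\{0,1\}^\ell$. For a string $\tau$ of length $a\le\ell$, the \emph{block} $\tau$ consists of the positions with prefix $\tau$. Put $\eta_a=1/(4(a+1)^2)$, and impose $\lfloor\eta_a2^{\ell-a}\rfloor$ Vandermonde parity checks on each such block. There are at most $J\sum_a\eta_a\le J/2$ checks in total. The resulting code has at least $|\mathbb F|^{J/2}=p^{-r}$ words. On a block with a prefix of length $a$, two codewords either coincide or differ in more than an $\eta_a$ fraction of the positions.

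\emph{The buyers.} The nodes of our tree are the binary strings $v$ of length at most $\ell$, with weights $w_v=2^{-|v|}$. Each node $u$ owns $J$ registers $(u,\sigma)$, one for each position $\sigma$. Let $u$ be the ancestor of $v$ at distance $i\ge0$. Node $v$ \emph{reads} the block of registers of $u$ whose prefix is the first $\lfloor i/2\rfloor$ steps of the path from $u$ to $v$. In all, $v$ reads at most $J\sum_i2^{-\lfloor i/2\rfloor}\le4J$ registers, including all $J$ of its own.

A \emph{labeling} of $v$ assigns to each block read by $v$ the restriction of a codeword. Create one buyer for each node $v$, each labeling of $v$, and each $t\in[r]$. There are fewer than $s$ pairs $(v,t)$, so we use them as indices. In every register read by $v$, the buyer requests the bundle with index $(v,t)$ and the symbol given by its labeling. Its value is $w_v$ with probability $p$ and zero otherwise. Buyers arrive node by node, in order of decreasing depth.

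\emph{The pools.} Color the registers with $4J$ colors, from the root down. The registers owned by $u$ receive distinct colors, avoiding the colors of the other registers read by $u$. If a descendant of $u$ reads a register owned by a proper ancestor of $u$, then $u$ reads it too. Hence the registers read by any one node have distinct colors. Registers of the same color can share their pools. The number of pools is at most $4J\,Q(s,2^s)\le8F(q)rJ^2\le q$.

\subsection{Online value}

\begin{lemma}\label{lem:online}
The instance satisfies $\ON=O(1)$.
\end{lemma}

\begin{proof}
We may assume that only active buyers are accepted. A register is \emph{written} once an accepted buyer uses it. Node $v$ is \emph{open at distance $i$} if more than an $\eta_{\lfloor i/2\rfloor}$ fraction of the block that it reads at distance $i$ is unwritten.

Once $v$ is not open at any distance, the code leaves at most one feasible labeling of $v$. This labeling is determined by the past and has only $r$ buyers. Acceptances of this kind therefore contribute at most $pr\sum_vw_v=pr(\ell+1)\le1$ in expectation.

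Now fix $i$, and consider acceptances at nodes that are open at distance $i$. Associate with each binary string $y$ its dyadic interval $I_y\subseteq[0,1)$, and with register $(u,\sigma)$ the interval $I_{u\sigma}$. For such an acceptance at $v$, let $u$ and $m$ be the ancestors of $v$ at distances $i$ and $\lceil i/2\rceil$. The registers of $u$ read by $v$ tile $I_m$. The unwritten ones cover a set $X_v\subseteq I_m$ of measure at least $\eta_{\lfloor i/2\rfloor}2^{\lceil i/2\rceil}w_v$.

We claim that these sets are pairwise disjoint. Consider an earlier such acceptance at $v'$, with interval $I_{m'}$. Since $|v'|\ge|v|$, the interval $I_{m'}$ is either disjoint from $I_m$ or contained in it. In the second case, $v'$ is a descendant of $u$ at some distance $i'\ge i$. The registers of $u$ read by $v'$ tile the interval of the ancestor of $v'$ at distance $\lceil i'/2\rceil$. That interval contains $I_{m'}$, and all these registers are written. In both cases $X_v$ avoids $I_{m'}\supseteq X_{v'}$, proving the claim.

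Summing over $i$, the total weight accepted at open nodes is at most
\[
 \sum_{i\ge0}4(\lfloor i/2\rfloor+1)^2\,2^{-\lceil i/2\rceil}=O(1).\qedhere
\]
\end{proof}

\subsection{Value of the optimal solution}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a codeword for each node, from the root down. Once the ancestors of $v$ have codewords, each of the at least $p^{-r}$ choices for $v$ specifies its own group of $r$ buyers. These groups are disjoint, and their values have not yet been examined. With probability at least $1-1/e$, some group is entirely active. If so, choose its codeword and select the group. Otherwise choose any codeword and select nobody at $v$.

The selected buyers have distinct indices and agree on every register, so they are feasible. Thus $\E[\OPT]\ge(1-1/e)r(\ell+1)$. By Lemma~\ref{lem:online}, the gap is $\Omega(r\ell)$. Finally, $r=\Omega(q/(F(q)\log q))$ and $\ell=\Theta(\log\log q)$.
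\end{proof}

\section{Random order}\label{sec:random}

\subsection{Scheduling the classes}

Fix a large integer $N$. Give each realized value an independent uniform tag in $[N]$. An option is now a triple $a=(b,j,t)$, with $p_a=\Pr[V_b=2^j]/N$. Order the options by decreasing $j\bmod L$, then by $t$, and then arbitrarily. Within a window, heavier classes come first. The definitions of Section~\ref{sec:model} and Lemmas~\ref{lem:info}, \ref{lem:hide} and~\ref{lem:classes} apply to this order without change.

\begin{lemma}\label{lem:tickets}
For every random matching $S$, some random-order algorithm has expected reward at least $\val(S)/e-o(1)$. The error tends to zero as $N\to\infty$, uniformly in $S$.
\end{lemma}

\begin{proof}
Give each buyer an independent rate-one Poisson process of \emph{tickets}, each carrying an independent value from the buyer's distribution. First tickets occur in uniformly random order. The algorithm can therefore generate this process online, using the real arrivals as the first tickets.

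Divide $[0,1)$ into $LN$ equal cells, one for each pair $(j\bmod L,t)$, in the order above. Option $(b,j,t)$ is \emph{offered} if $b$ has a ticket of value $2^j$ in the corresponding cell. Offers are independent, with probabilities $p'_a=1-e^{-p_a/L}\ge p_a/\lambda$.

Generate $S$ in order, using independent uniform variables $\upsilon_a\in[0,1]$. Option $a$ is offered when $\upsilon_a\le p'_a$, and belongs to $S$ when $\upsilon_a\le y_a$. The algorithm samples $\upsilon_a$ after seeing whether $a$ is offered. It accepts if both events occur and the ticket is the buyer's first.

Conditioned on all of $S$, the variables $\upsilon_a$ remain independent. An option outside $S$ is then offered with probability at most $p'_a$. If $a\in S$, no other option of its buyer is in $S$. Given also that $a$ is offered, the buyer has no ticket in an earlier cell with probability at least $1/e$.

This procedure handles a whole cell at once. It can be carried out online unless some cell contains two tickets, an event whose probability tends to zero.
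\end{proof}

\subsection{A dichotomy for one class}

Put
\[
 \sigma=20q\log L,\qquad\delta=\frac{\log\lambda}{200\sigma}=\Theta\Bigl(\frac{\log q}{q\log\log\log q}\Bigr).
\]
A \emph{$\delta$-sample} of a set keeps each member independently with probability $\delta$. For a random set $T\subseteq R$, define
\[
 A(T)=H(T)+\E\sum_{a\in T}\log p_a ,
\]
where $H$ is Shannon entropy. The quantity $A$ is subadditive over disjoint unions.

\begin{lemma}\label{lem:dichotomy}
Every class $j$ has at least one of the following properties.
\begin{enumerate}
\item[(a)] It has a smooth random matching with marginals at most $8L\delta x_a$ and expected size at least $L\delta n_j/2$.
\item[(b)] There is a random subset $M_j$ of the class-$j$ options in $M$, with $\E|M_j|\ge n_j/2$, whose $\delta$-sample $T_j$ satisfies $A(T_j)\le n_j(\log\lambda)/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=n_j>0$, and suppose that (b) fails.

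\emph{Extracting sets with small hazards.} Let $M'$ initially be the class-$j$ part of $M$. While $\E|M'|>n/2$, its $\delta$-sample $T$ has $A(T)>4\delta\sigma n$. Put $g_a=\log(p_a/h_a(T))$ and $Y_i=\{a\in T:g_a\ge2^i\sigma\}$. The entropy chain rule and the inequality $-(1-h)\log(1-h)\le h$ give
\[
 A(T)\le\E\sum_{a\in T}(g_a+1)\le2\sigma\delta n+\sigma\sum_{i\ge0}2^i\,\E|Y_i| .
\]
Hence $\E|Y_i|\ge4^{-i}\delta n$ for some $i$. Thin $Y_i$ independently to obtain a set $Y$ with
\begin{equation}\label{eq:extract}
 \E|Y|=4^{-i}\delta n,\qquad h_a(Y)\le p_a\exp(-2^i\sigma).
\end{equation}
Remove $Y$ from $M'$ and repeat. The two relations in~\eqref{eq:extract} bound $i$ in terms of the instance, so the process stops. It produces disjoint random subsets of $M$ of total expected size at least $n/2$.

Put $\alpha=L\delta$. Form at least $1/(8\alpha)$ disjoint batches of these sets, each of total expected size between $\alpha n$ and $2\alpha n$. We turn each batch into a smooth matching of expected size at least $\alpha n/2$, without increasing its marginals. A uniformly random batch then proves (a).

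\emph{Separating a batch.} Let its sets be $Y^c$, with expected sizes $s_c=4^{-i_c}\delta n$. Put $\theta_c=s_c/(4\alpha n)$, so that $\sum_c\theta_c\le1/2$. Give color $c$ to every item used by $Y^c$. Independently give each remaining item color $c$ with probability $\theta_c$, and no color with the remaining probability. Let $W^c$ be the set of items of color $c$.

Compare the law of $W^c$ given the whole batch with the product law of density $\theta_c$. An item used by $Y^c$ adds $\log(1/\theta_c)$ to the divergence. An item used by another set adds at most $2\theta_c$. Therefore
\[
 I(Y^c;W^c)\le qs_c\log(1/\theta_c)+4q\alpha n\theta_c=qs_c\bigl(\log(4^{i_c+1}L)+1\bigr).
\]
Apply Lemma~\ref{lem:info} with $\Lambda=\exp(2^{i_c}\sigma)/K$, using~\eqref{eq:extract}. The expected number of $a\in Y^c$ with $h_a(Y^c\mid W^c)>p_a/K$ is at most
\begin{equation}\label{eq:trim}
 \frac{qs_c(\log(4^{i_c+1}L)+1)}{2^{i_c}\sigma-\log K-1}\le\frac{s_c}2 .
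\end{equation}

Given the coloring, resample the sets independently, drawing the $c$th from the law of $Y^c$ conditioned on $W^c$ \emph{alone}. Each resampled set has the same joint law with $W^c$ as before. In particular, it uses only items of $W^c$, so the union is a matching with unchanged marginals.

An option can belong to the union only if its bundle lies in some $W^c$, and this $c$ is unique. Given the coloring and the earlier part of the union, its hazard is the hazard of the $c$th set given $W^c$. Delete the option whenever that hazard exceeds $p_a/K$. The remaining matching is smooth. By~\eqref{eq:trim}, its expected size is at least $\alpha n/2$.
\end{proof}

\subsection{Imitating the samples}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For the classes with property (a), Lemma~\ref{lem:classes} applies with $\beta=8L\delta$. It gives a matching $S$ with $\val(S)$ at least $\delta/8$ times their contribution to $\E[\OPT]$.

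Let $\Phi=\sum_j2^jn_j$, summed over the other classes. From now on we consider only these classes, which have property (b). We construct $S$ with $\val(S)\ge\delta\Phi/10$. The better of the two matchings, together with Lemma~\ref{lem:tickets}, then gives ratio $O(1/\delta)$.

For each window, let $X_\omega$ be an independent copy of $R$, $M$, and the sets $M_j$ and $T_j$. Let $C_\omega$ be the union of the $T_j$ in that window. Apply Lemma~\ref{lem:hide} with $k'=\delta q$ and $m=L$, so that each class in the window has its own channel. We have
\[
 \E\,w(C)\ge\delta\Phi/2,\qquad\kappa:=k'\log(2L)\le(\log\lambda)/2000 .
\]

Fix a class $j$ in window $\omega$, with channel $Z$. Let $G$ consist of $D_\omega$, the other channels of $\omega$, and the sets $T_{j'}$ with $j'>j$ in $\omega$. For options of class $j$, put
\[
 b_a=h_a(T_j\mid G),\qquad z_a=h_a(T_j\mid G,Z),\qquad B_j=\{a:b_a>p_a/\lambda^2\}.
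\]
The lighter classes of $\omega$ come later in the order. By Lemma~\ref{lem:hide}(i), we may therefore use these $z_a$ in Lemma~\ref{lem:hide}(ii).

If $z_a>p_a/\lambda$, then $z_a>\lambda b_a$ or $a\in B_j$. By Lemmas~\ref{lem:info} and~\ref{lem:hide}(iii), the first case contributes at most $\kappa\delta n_j/(\log\lambda-1)\le\delta n_j/1000$ to the sum of the expected $z_a$. Membership of $a$ in $B_j$ is determined by $G$ and $(T_j)_{<a}$, and is independent of the coin that samples $a$. So the second case contributes $\E|T_j\cap B_j|=\delta\,\E|M_j\cap B_j|$. Thus
\begin{equation}\label{eq:loss}
 \sum_{a\text{ of class }j}\E[z_a;\ z_a>p_a/\lambda]\le\frac{\delta n_j}{1000}+\delta\,\E|R\cap B_j| .
\end{equation}

It remains to bound $\E|R\cap B_j|$. The set $B_j$ has small total probability:
\[
 \E\sum_{a\in B_j}p_a\le\lambda^2\,\E\sum_ab_a\le\lambda^2\delta n_j .
\]
Let $T^*$ be the union of the $T_{j'}$ with $j'\ge j$ in $\omega$. For a fixed matching $T$, let $P^T$ be the law of $R$ conditioned on $T\subseteq R$. Since $T^*\subseteq R$, the law of $R$ given $T^*=T$ has density at most $\prod_{a\in T}p_a/\Pr[T^*=T]$ with respect to $P^T$. Its expected divergence from $P^{T^*}$ is therefore at most $A(T^*)$. Conditioning also on $G$ adds $I(R;G\mid T^*)$. This is at most $\kappa\,\E|C_\omega|$, by Lemma~\ref{lem:hide}(iii) and the chain rule.

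The pair $(T^*,G)$ determines $B_j$. Under $P^{T^*}$, the buyers outside $T^*$ retain their independent prior laws. For fixed $B_j$, the expectation of $\lambda^{|(R\setminus T^*)\cap B_j|}$ under this law is thus at most $\exp(\lambda\sum_{a\in B_j}p_a)$. The variational inequality $\E_\nu f\le D(\nu\|P)+\log\E_Pe^f$ now gives
\[
 \E|R\cap B_j|\le\delta n_j+\frac{A(T^*)+\kappa\,\E|C_\omega|+\lambda^3\delta n_j}{\log\lambda}
 \le\frac1{50}\sum_{j'\ge j}n_{j'}+\delta\sum_{j'}n_{j'}+o(1)\,n_j .
\]
Both sums range over classes in $\omega$, and $o(1)$ refers to $q\to\infty$. Multiply by $2^j$ and sum over all $j$. The first sum is geometric in $j$, and a window has only $L$ classes, so
\[
 \sum_j2^j\,\E|R\cap B_j|\le\Bigl(\frac1{25}+2^L\delta+o(1)\Bigr)\Phi=\Bigl(\frac1{25}+o(1)\Bigr)\Phi .
\]
Combining this with~\eqref{eq:loss} and Lemma~\ref{lem:hide}(ii), we obtain
\[
 \val(S)\ge\Bigl(\frac16-\frac1{1000}-\frac1{25}-o(1)\Bigr)\delta\Phi\ge\frac{\delta\Phi}{10}.\qedhere
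\]
\end{proof}

\section{Conclusion}

Whether $q/\log q$ is the optimal ratio for $q$ partition matroids depends on two unweighted problems. It is optimal if Bernoulli instances are easier by a factor of $\log\log q$. It is not optimal if $2^s$ disjoint cliques of size $s$ have linear product dimension. We do not know whether either hypothesis holds. In random order the ratio is unconditionally $O(q\log\log\log q/\log q)$, and it remains open whether the triple logarithm is needed.

The proofs of Theorems~\ref{thm:reduction} and~\ref{thm:random} use only that bundles have at most $q$ items. They therefore also apply to single-minded auctions without pools, with $U$ defined for that model. They do not extend as written to arbitrary matroids.

\section*{AI Methodology}
The results and the text of this paper were produced by an AI model. The proofs have not been independently refereed.

\end{document}
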